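\documentclass[a4paper,twoside]{amsart}
\usepackage[hmargin={25mm,25mm},vmargin={25mm,25mm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title[On the existence of fixed points for relaxed projections]
{On the existence of fixed points for compositions of relaxed projections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a real Hilbert space with $\dim H\geq3$ and let $k\geq3$.
Given $k$ non-empty closed convex sets in $H$, consider those $\alpha\in[0,1]$ for which
the composition of the $\alpha$-relaxed projections onto these sets has a fixed point.
Komisarski and Paszkiewicz showed that the sets of parameters arising in this way are precisely
the $F_\sigma$ subsets of $[0,1]$ which contain $0$. We give a short, self-contained proof of their theorem.
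The required example is a convex hull of compact sets placed at different heights over a disc,
and it is verified without any differential calculus.
\end{abstract}

\maketitle

A classical way of looking for a common point of closed convex sets $A_1,\dots,A_k$ is to project onto them
in cyclic order (see Bregman \cite{Bregman}). When the sets have no common point, the iterations may still
approach a cycle, and cycles correspond to fixed points of the composition of the projections.
In practice each step is often shortened by a constant factor, which gives the following maps.

\begin{definition}
Let $P_A$ denote the nearest point map onto a non-empty closed convex set $A$ in a real Hilbert space $H$.
For $\alpha\in[0,1]$ the map
$$P_A^\alpha x=x+\alpha(P_Ax-x),\qquad x\in H,$$
is called the \emph{$\alpha$-relaxed projection} onto $A$. Once sets $A_1,\dots,A_k$ are given, we write
$$T_\alpha=P_{A_k}^\alpha P_{A_{k-1}}^\alpha\dots P_{A_1}^\alpha.$$
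\end{definition}

According to \cite{KP}, De Pierro and Cegielski asked whether, for three sets, the existence of a fixed point
of $T_\alpha$ is independent of $\alpha\in(0,1]$. It is not: Baillon, Combettes and Cominetti
\cite[Example 2.4]{BCC}, modifying an example of De Pierro \cite{DePierro}, give three planar sets for which
it changes at a threshold value of $\alpha$. Komisarski and Paszkiewicz found all the possible ways
in which it can depend on $\alpha$.

\begin{theorem}[\cite{KP}]\label{main}
Suppose that $H$ is a real Hilbert space of dimension at least $3$ and that $k\geq3$.
For a set $F\subset[0,1]$ the statements below are equivalent.
\begin{enumerate}
\item $F=\{\alpha\in[0,1]:T_\alpha\text{ has a fixed point}\}$ for some choice of non-empty closed convex sets
$A_1,\dots,A_k\subset H$.
\item $F$ is of type $F_\sigma$ and contains $0$.
\end{enumerate}
\end{theorem}

The purpose of this note is to simplify the proof in \cite{KP}, the only one known to us.
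There, (2)$\Rightarrow$(1) is obtained from two parallel half-lines and the epigraph of a $C^2$ function.
This function is defined by a series, its convexity is checked by estimating the Hessian, and the fixed points
are found by comparing tangent planes and studying a cubic equation. We keep the geometric plan of \cite{KP}:
two parallel sets, and a third one whose planar shadow meets a strictly convex curve in a copy of $F$.
However, we show that nothing but the shadow of the third set matters. No smoothness is then needed,
and a convex hull will do. For (1)$\Rightarrow$(2), the argument of \cite{KP} in infinite dimension rests on
averaging almost orthonormal systems. We replace it with a single inequality, which is the standard proof
of Browder's demiclosedness principle (cf.\ Opial \cite{Opial}) applied to a varying map.

We use only three textbook facts: closed balls of $H$ are weakly sequentially compact, $P_A$ is nonexpansive, and
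\begin{equation}\label{proj}
P_Ax=w\quad\Longleftrightarrow\quad w\in A\ \text{ and }\ \langle x-w,u-w\rangle\leq0\ \text{ for all }u\in A.
\end{equation}
As in \cite{KP}, the theorem is divided into two propositions.

\begin{proposition}\label{construction}
Let $\dim H\geq3$ and $k\geq3$. For every $F_\sigma$ set $F\subset[0,1]$ containing $0$ there are non-empty closed convex
sets $A_1,\dots,A_k\subset H$ such that $T_\alpha$ has a fixed point exactly when $\alpha\in F$.
\end{proposition}

\begin{proposition}\label{closed}
For any non-empty closed convex sets $A_1,\dots,A_k\subset H$ and any $r>0$, the set
$$F_r=\{\alpha\in[0,1]:T_\alpha x=x\text{ for some $x$ with }\|x\|\leq r\}$$
is closed.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) holds, then $F=F_1\cup F_2\cup\dots$ is of type $F_\sigma$ by Proposition \ref{closed},
and $0\in F$ because $T_0$ is the identity. The converse is Proposition \ref{construction}.
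\end{proof}

\section{Proof of Proposition \ref{construction}}

Fix a two-dimensional subspace $E\subset H$, identified isometrically with $\mathbb R^2$, and a unit vector $e\perp E$.
Let $\pi$ be the orthogonal projection onto $E$ and let $D$ be the closed unit disc of $E$.
For $a\in E$ put $L_a=\pi^{-1}(a)$. If $H=\mathbb R^3$, this is the vertical line through $a$.

The first lemma says that the existence of a fixed point is decided by the shadow $\pi(A)$.
The point $m$ in its statement already occurs in \cite[Example 2.4]{BCC}, and a similar reduction to the plane was used,
for a particular triple of compact sets, by Cominetti, Roshchina and Williamson \cite[Proposition 1]{CRW}.

\begin{lemma}\label{fixed}
Let $A\subset H$ be a closed convex set such that $\pi(A)$ is a dense subset of $D$. Let $a,b\in E$, $\alpha\in(0,1]$ and
$$m=\frac{(1-\alpha)a+b}{2-\alpha}.$$
Then $T=P_{L_b}^\alpha P_{L_a}^\alpha P_A^\alpha$ has a fixed point if and only if $P_Dm\in\pi(A)$.
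\end{lemma}

\begin{proof}
We have $P_{L_a}^\alpha y=y+\alpha(a-\pi y)$, and likewise for $b$. Hence
$$P_{L_b}^\alpha P_{L_a}^\alpha y=y+\gamma(m-\pi y),\qquad\text{where }\gamma=\alpha(2-\alpha)>0.$$
Write $x\in H$ as $x=w+v$ with $w=P_Ax$. Then $P_A^\alpha x=w+(1-\alpha)v$, so the equation $Tx=x$ reads
$$\alpha v+\gamma(1-\alpha)\pi v=\gamma(m-\pi w).$$
This forces $v\in E$, and is therefore equivalent to $v=c(m-\pi w)$, where $c=\gamma/(\alpha+\gamma(1-\alpha))>0$.
Thus $T$ has a fixed point if and only if some $w\in A$ satisfies $P_A(w+c(m-\pi w))=w$.
By \eqref{proj}, and since $m-\pi w\in E$, the last equality means that
$$\langle m-\pi w,\pi u-\pi w\rangle\leq0\qquad\text{for all }u\in A.$$
The points $\pi u$ form a dense subset of $D$, so by \eqref{proj} again this holds if and only if $\pi w=P_Dm$.
\end{proof}

The second lemma supplies the shadows. To our knowledge, the idea of representing convex $F_\sigma$ sets as projections of
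closed convex sets goes back to Klee \cite{Klee}, and a convex hull of points of a circle lifted to different heights
appears in \cite{CRW}. The case we need has a direct proof.

\begin{lemma}\label{shadow}
Let $S\subset D$ be a countable union of compact sets, and suppose that $S$ contains the open unit disc of $E$.
Then $S=\pi(A)$ for some closed convex set $A\subset H$.
\end{lemma}

\begin{proof}
Write $S=\bigcup_{n\geq1}K_n$ with $K_n$ compact, and put
$$A=\overline{\operatorname{conv}}\,\bigcup_{n\geq1}(K_n+ne).$$
Clearly $S\subset\pi(A)\subset D$. Let $p\in D\setminus S$. Then $\|p\|=1$, so $1-\langle p,q\rangle>0$ for all $q\in S$.
Given a positive integer $N$, by compactness we can choose $\lambda>0$ such that $\lambda(1-\langle p,q\rangle)\geq N$
for all $q\in K_1\cup\dots\cup K_N$. The inequality
$$\langle e,x\rangle+\lambda(1-\langle p,\pi x\rangle)\geq N$$
then holds on every set $K_n+ne$: both summands are non-negative there, the first is at least $N$ if $n>N$,
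and the second is at least $N$ if $n\leq N$. It defines a closed half-space, so it holds on $A$.
A point $x\in A$ with $\pi x=p$ would therefore satisfy $\langle e,x\rangle\geq N$ for every $N$, which is impossible.
Hence $p\notin\pi(A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
Take $a=(1,1)$ and $b=(0,1)$. The point $m$ of Lemma \ref{fixed} becomes $m_\alpha=\left(\frac{1-\alpha}{2-\alpha},1\right)$, and
$$p(\alpha)=P_Dm_\alpha=m_\alpha/\|m_\alpha\|$$
is a continuous injection of $[0,1]$ into the unit circle. Since $F$ is a countable union of compact sets, so is
$$S=\{q\in E:\|q\|<1\}\cup p(F).$$
Let $A_1$ be the set with $\pi(A_1)=S$ given by Lemma \ref{shadow}. Put $A_2=L_a$, $A_3=L_b$, and $A_i=H$ for $3<i\leq k$.
As $P_H^\alpha$ is the identity, $T_\alpha=P_{L_b}^\alpha P_{L_a}^\alpha P_{A_1}^\alpha$.
For $\alpha\in(0,1]$, Lemma \ref{fixed} gives
$$T_\alpha\text{ has a fixed point}\quad\Longleftrightarrow\quad p(\alpha)\in S\quad\Longleftrightarrow\quad\alpha\in F.$$
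For $\alpha=0$ both ends of this equivalence are true.
\end{proof}

\section{Proof of Proposition \ref{closed}}

Each $P_{A_i}^\alpha$ is nonexpansive, and $P_{A_i}^\alpha x$ is jointly continuous in $(\alpha,x)$.
The same is therefore true of $T_\alpha$.

Let $\alpha_n\in F_r$ and $\alpha_n\to\alpha$. Choose $x_n$ with $T_{\alpha_n}x_n=x_n$ and $\|x_n\|\leq r$.
Passing to a subsequence, we may suppose that $x_n$ converges weakly to some $x$ with $\|x\|\leq r$.
The vectors $d_n=T_{\alpha_n}x-x$ converge in norm to $d=T_\alpha x-x$, and
$$\|d_n-(x_n-x)\|=\|T_{\alpha_n}x-T_{\alpha_n}x_n\|\leq\|x_n-x\|.$$
Squaring, we get
$$\|d_n\|^2\leq2\langle d_n,x_n-x\rangle.$$
The right-hand side tends to $0$, because $d_n\to d$ in norm, while $x_n-x$ is bounded and tends weakly to $0$.
Hence $d=0$, that is, $T_\alpha x=x$ and $\alpha\in F_r$.\qed

\begin{thebibliography}{9}

\bibitem{BCC}
J.-B. Baillon, P. L. Combettes and R. Cominetti,
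\emph{Asymptotic behavior of compositions of under-relaxed nonexpansive operators},
arXiv:1304.7078 (2013).

\bibitem{Bregman}
L. M. Bregman,
\emph{The method of successive projection for finding a common point of convex sets},
Soviet Math. Dokl. \textbf{6} (1965), 688--692.

\bibitem{CRW}
R. Cominetti, V. Roshchina and A. Williamson,
\emph{A counterexample to De Pierro's conjecture on the convergence of under-relaxed cyclic projections},
arXiv:1801.03216 (2018).

\bibitem{DePierro}
A. R. De Pierro,
\emph{From parallel to sequential projection methods and vice versa in convex feasibility: results and conjectures},
in: Inherently Parallel Algorithms in Feasibility and Optimization and Their Applications,
Stud. Comput. Math. \textbf{8}, North-Holland, Amsterdam, 2001, 187--201.

\bibitem{Klee}
V. Klee,
\emph{Some characterizations of convex polyhedra},
Acta Math. \textbf{102} (1959), 79--107.

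\bibitem{KP}
A. Komisarski and A. Paszkiewicz,
\emph{On the stability of the existence of fixed points for the projection-iterative methods with relaxation},
arXiv:1405.5183 (2014).

\bibitem{Opial}
Z. Opial,
\emph{Weak convergence of the sequence of successive approximations for nonexpansive mappings},
Bull. Amer. Math. Soc. \textbf{73} (1967), 591--597.

\end{thebibliography}

\end{document}
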